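# An elementary proof that gravitational instantons with faster than quadratic curvature decay are ALE, ALF, ALG or ALH

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Chen and X. Chen proved that a complete noncompact hyperkähler 4-manifold with $|\mathrm{Rm}|=O(r^{-2-\epsilon})$ is asymptotic, to order $\epsilon$ and with all derivatives, to a standard ALE, ALF, ALG or ALH model. We give a proof that uses no Gromov–Hausdorff limits, no collapsing theory and no existence theorem for coordinates at infinity. We cover the end by finitely many Fermi charts along rays and study their transition maps by calculus.

## 1. Introduction

Let $(M,g,I,J,K)$ be a connected, complete, noncompact hyperkähler 4-manifold, and let $r$ be the distance from a point $o$. Assume
$$|\mathrm{Rm}|=O(r^{-2-\epsilon}),\qquad 0<\epsilon<1. \tag{1}$$
A function or tensor is $O'(r^\alpha)$ if its $m$-th derivatives are $O(r^{\alpha-m})$ for every $m\ge0$.

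The *standard models* $(E,h)$ of [CC] are the following. Each has a radial function $\rho\ge R$.

- **ALE.** The set $\{|z|\ge R\}\subset\mathbb R^4$ divided by a finite subgroup of $SU(2)$.
- **ALF.** The product $\{x\in\mathbb R^3:|x|\ge R\}\times S^1$, or its quotient by $(x,y)\mapsto(-x,-y)$, or the end of a Taub–NUT metric of nonzero mass (of either sign) divided by a cyclic or binary dihedral group.
- **ALG.** The flat manifold obtained from $\{|u|\ge R,\ 0\le\arg u\le2\pi\beta\}\times\mathbb C/\Lambda$ by the gluing $(u,v)\sim(e^{2\pi i\beta}u,e^{-2\pi i\beta}v)$. Here $\beta\in\{\frac12,1\}$ and $\Lambda$ is any lattice, or $\beta\in\{\frac14,\frac34\}$ and $\Lambda$ is square, or $\beta\in\{\frac16,\frac13,\frac23,\frac56\}$ and $\Lambda$ is hexagonal.
- **ALH.** The product of $[R,\infty)$ and a flat 3-torus.

**Theorem** ([CC, Main Theorem 1]). *Under (1), either $M$ is the product of $\mathbb R$ and a flat 3-torus, or there are a bounded open set $M_0$, a standard model $(E,h)$ and a diffeomorphism $\Phi:E\to M\setminus M_0$ such that $r\circ\Phi\asymp\rho$ and*
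$$\Phi^*g=h+O'(\rho^{-\epsilon}).$$
*Moreover, $\Phi^*(I,J,K)$ differs by $O'(\rho^{-\epsilon})$ from a hyperkähler structure of $h$.*

The first alternative is called ALH-splitting in [CC]. That paper then applies the theorem to compactifications and twistor spaces (its Main Theorems 2 and 3). We do not revisit those applications.

**Previous proofs.** Bando–Kasue–Nakajima [BKN] treated Euclidean volume growth, and Minerbe [Mi] treated cubic volume growth. The proof of the full theorem in [CC] uses:

- Kasue's theorem on the asymptotic cone [Ka, MNO];
- Fukaya's limit groups [Fu] and the short bases of Buser–Karcher [BK];
- almost splitting [ChC] and volume convergence [Co];
- the patching scheme of Cheeger–Fukaya–Gromov [CFG];
- the coordinates at infinity of [BKN].

Later results are more general, and they also rest on collapsing theory. Chen–Li [CL] treat asymptotically flat manifolds with controlled holonomy. Sun–Zhang [SZ] classify all hyperkähler ends of finite energy. Li–Zhang [LZ] classify the asymptotic cones of Ricci-flat 4-manifolds with quadratic curvature decay.

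**What is new.** Our contribution is the proof, which uses none of the results just listed. Beyond textbook geometry, it quotes only the interior derivative estimate for curvature and the Cheeger–Gromoll splitting theorem. It solves no partial differential equation and does not separate the four types until the last section. Two ideas make this possible.

1. We use charts defined on infinite cones instead of balls. Finitely many of them cover the end, and two partition-of-unity formulas glue them (§6).
2. A single commutator argument shows that small deck transformations are asymptotic to translations (Lemmas 3 and 4). This replaces the classification of asymptotic cones and the case-by-case study of short loops.

**Borrowed ideas.** The use of $SU(2)$ to bound the holonomy of a loop by its length comes from [Mi, CC]. Lemma 4 is a coordinate version of the ODE argument in [CC, §3.4], and the average in §5 is adapted from [CC, §3.5]. That a shortest element commutes with all small elements is the classical device behind Bieberbach's theorem and Gromov's almost flat theorem; see [BK].

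## 2. Preliminaries

### Two quoted results

**(A)** If a Ricci-flat metric has $|\mathrm{Rm}|\le\delta s^{-2}$, with $\delta\le1$, on a relatively compact ball $B(p,s)$, then $|\nabla^m\mathrm{Rm}|(p)\le C_m\delta s^{-2-m}$. This is the static case of Shi's local estimates [Sh]; see [CZ, Theorem 1.4.2]. Thus (1) gives $\mathrm{Rm}=O'(r^{-2-\epsilon})$.

**(B)** A complete manifold with $\mathrm{Ric}\ge0$ that contains a line splits off a factor $\mathbb R$ [CG].

If $M$ contains a line, (B) gives a parallel unit field $\xi$, and hence a parallel frame $\xi,I\xi,J\xi,K\xi$. Then $M$ is a flat product $\mathbb R^{4-k}\times T^k$ and the theorem holds. **From now on $M$ contains no line.** In particular, it has one end.

### Notation and calculus

The *standard structure* on the quaternions $\mathbb H$ consists of the Euclidean metric and the left multiplications $I_0,J_0,K_0$ by $\mathbf i,\mathbf j,\mathbf k$. The linear maps commuting with $I_0$ and $J_0$ form the algebra $\mathcal Q$ of right multiplications. Its elements of norm one form $SU(2)$, and
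$$|Q\xi|=|Q|\,|\xi|\qquad(Q\in\mathcal Q,\ \xi\in\mathbb H). \tag{2}$$

A *cone* of aperture $a$ is a convex set
$$\Omega(a,T)=\{z\in\mathbb H:\ |\operatorname{Im}z|<a\operatorname{Re}z,\ \operatorname{Re}z>T\}.$$
We write $\Omega(a)$ when $T$ is taken large enough for the statement at hand. Real numbers are regarded as points of $\mathbb H$. Constants may depend on the rays under discussion. We use two standard facts.

*Lifting.* Let $F$ be a local diffeomorphism. Two lifts through $F$ of a map on a connected space coincide if they agree at one point. The lift of a path can be continued as long as it stays in a compact subset of the domain of $F$, and it depends smoothly on parameters.

*Inversion.* Suppose $|Df-A|\le\frac12$ on a convex open set, with $A\in SU(2)$. Then $f$ is injective, and $f(B(p,s))\supset B(f(p),s/2)$ for each ball $B(p,s)$ in the set. In particular, if $f=A+O'(|z|^{1-\epsilon})$, then $f$ is injective on $\Omega(a)$, its image contains $A\Omega(a')$ for each $a'<a$, and $f^{-1}=A^{-1}+O'(|z|^{1-\epsilon})$.

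## 3. Fermi charts and their transitions

For a unit-speed ray $\gamma$ from $o$, and $y=y_1\mathbf i+y_2\mathbf j+y_3\mathbf k$, put
$$F(t+y)=\exp_{\gamma(t)}\big((y_1I+y_2J+y_3K)\dot\gamma(t)\big).$$
The triangle inequality gives
$$|r(F(z))-\operatorname{Re}z|\le|\operatorname{Im}z|. \tag{3}$$

**Lemma 1.** *On a cone $\Omega_*=\Omega(\frac12,T_0)$, the map $F$ is a local diffeomorphism and $F^*(g,I,J,K)$ is standard up to $O'(|z|^{-\epsilon})$.*

*Proof.* Transport the frame $(\dot\gamma,I\dot\gamma,J\dot\gamma,K\dot\gamma)$ along the geodesics $s\mapsto F(t+sy)$. In this frame $(g,I,J,K)$ is standard and $dF$ is an $\mathbb H$-valued 1-form $\theta$. We must show that $\theta-dz=O'(|z|^{-\epsilon})$.

Let $\alpha$ be the connection form and $\mathsf R$ the curvature in this frame. The field $Y=y\cdot\partial_y$ satisfies $\theta(Y)=y$ and $\alpha(Y)=0$. Cartan's structure equations therefore give $\mathcal L_Y(\theta-dz)=\alpha y$ and $\mathcal L_Y\alpha=\mathsf R(y,\theta)$. With $\pi_s(t+y)=t+sy$, these integrate to
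$$\theta-dz=\int_0^1(\pi_s^*\alpha)y\,ds,\qquad \alpha=\int_0^1(\mathsf R\circ\pi_s)(y,\pi_s^*\theta)\,ds .$$

Rescale lengths by $1/t_0$ and work on $\{1\le t\le2,\ |y|\le t/2\}$. By (A) and (3), each $\nabla^j\mathrm{Rm}$ is $O(\delta)$ there, where $\delta=t_0^{-\epsilon}$. Suppose $\theta$ and $\alpha$ are bounded in $C^{m-1}$, which is no condition if $m=0$. Then $\|\mathsf R\|_{C^m}=O(\delta)$, so
$$\|\theta-dz\|_{C^m}\le C\|\alpha\|_{C^m}\le C'\delta\|\theta\|_{C^m}.$$
For large $t_0$, it follows that $\theta-dz$ and $\alpha$ are $O(\delta)$ in $C^m$. Induction on $m$ finishes the proof. ∎

We call $F|_{\Omega_*}$ a *Fermi chart*, although it need not be injective. Let $F,F'$ be Fermi charts of two rays, possibly equal. A *transition* is a locally defined smooth map $\phi$ with $F\circ\phi=F'$. It preserves the pulled-back structures, so $D\phi$ is bounded. Also $|\phi(z)|\asymp|z|$ by (3).

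The Christoffel symbols $\Gamma,\Gamma'$ of the two charts are $O'(|z|^{-1-\epsilon})$, and they transform by
$$D^2\phi=D\phi\circ\Gamma'-(\Gamma\circ\phi)(D\phi,D\phi). \tag{4}$$
Differentiating repeatedly gives $D^2\phi=O'(|z|^{-1-\epsilon})$, uniformly in $\phi$. Hence
$$D\phi\text{ varies by at most }CT^{-\epsilon}\text{ along any segment in }\{|z|\ge T\}. \tag{5}$$
If $\phi$ is defined on a cone, $D\phi$ therefore has a limit $A\in SU(2)$ at infinity, the *linear part* of $\phi$. We have $D\phi=A+O'(|z|^{-\epsilon})$ uniformly in $\phi$. For each fixed $\phi$ this gives $\phi=A+O'(|z|^{1-\epsilon})$.

The next lemma says that rays which come close are nearly parallel, because otherwise one could cut a corner.

**Lemma 2.** *For each $0<\eta\le\frac1{100}$ there is $\kappa=\kappa(\eta)\in(0,\eta]$, independent of the rays, with the following property. Suppose $p,q\in\Omega(\kappa)$ and $F'(p)=F(q)$, and put $t=\operatorname{Re}p$. Then there is a transition $\phi$ on $\Omega(\frac14,\frac t2)$ with*
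$$\phi(p)=q,\qquad |D\phi-\mathrm{id}|\le\eta,\qquad |\phi(z)-z|\le\eta|z| .$$

*Proof.* We take $t$ so large that all errors of size $Ct^{-\epsilon}$ are less than $\kappa$. The implied constants below are then absolute. By (3), both $p$ and $q$ are $t+O(\kappa t)$. Let $\phi$ be the germ of transition with $\phi(p)=q$. Its derivative $L=D\phi(p)$ is within $\kappa$ of $SU(2)$.

Continue $\phi$ along the segment from $p$ to $3t/4$. The lift stays in $B(t,t/3)$, and by (5) it ends at
$$q_-=t-\tfrac t4L(1)+O(\kappa t).$$
Now $r(F(q_-))=3t/4$ and $r(F(5t/4))=5t/4$, while $r\circ F$ is $(1+\kappa)$-Lipschitz on that ball. Hence
$$\tfrac t2\le(1+\kappa)\,\big|\tfrac{5t}4-q_-\big|=\tfrac t4\,|1+L(1)|+O(\kappa t).$$
The parallelogram law gives $|L(1)-1|=O(\sqrt\kappa)$. By (2), $|L-\mathrm{id}|=O(\sqrt\kappa)$.

Now continue $\phi$ along all segments from $p$ in $\Omega(\frac14,\frac t2)$. While the lift exists, (5) gives $|D\phi-\mathrm{id}|=O(\sqrt\kappa)$, and so $|\phi(z)-z|=O(\sqrt\kappa\,|z|)$. For small $\kappa$ these are the required bounds. They keep the lift away from $\partial\Omega_*$, so it exists throughout. ∎

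## 4. Deck maps

Fix a ray. A *deck map* is a transition from $F$ to itself defined on a cone. By uniqueness of lifts, a deck map with a fixed point is the identity.

Write a deck map as $\phi=\mathrm{id}+w$, and put $n=|Dw|+|w|/|z|$. Then, uniformly in $\phi$,
$$|D^2w|\le C|z|^{-1-\epsilon}n,\qquad \operatorname{dist}(Dw,\mathcal Q)\le C|z|^{-\epsilon}n. \tag{6}$$
The first bound follows from (4), since $|\Gamma\circ\phi-\Gamma|\le C|z|^{-2-\epsilon}|w|$. In the same way, $D\phi\, I=(I\circ\phi)D\phi$ gives $|[Dw,I_0]|\le C|z|^{-\epsilon}n$. The same holds for $J_0$, which proves the second bound.

The following lemma is the main step. Suppose there is a small rotation. Then the shortest deck map commutes with it, so it is almost a rotation about the same centre. Its displacement therefore grows linearly.

**Lemma 3.** *There is $\eta>0$ such that no deck map on a cone of aperture $\frac14$ has linear part $A$ with $0<|A-\mathrm{id}|\le\eta$.*

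*Proof.* Put $\eta_0=\frac1{100}$ and $\kappa_0=\kappa(\eta_0)$. We may assume that some such deck map $\phi=\mathrm{id}+v$ has $0<|A-\mathrm{id}|<\eta_0$. Fix it, and allow constants to depend on it. Far out, $|Dv|\le\eta_0$ and $|v|\le\eta_0|z|$.

Let $\ell(t)>0$ be the smaller of $\kappa_0t/2$ and the distance from $t$ to the other points of $F^{-1}(F(t))$. We claim that for large $t$,
$$\frac{\ell(st)}{st}\le(1+Ct^{-\epsilon})\frac{\ell(t)}t\qquad\big(\tfrac45\le s\le1\big). \tag{7}$$
Since $\prod_j(1+C(4/5)^{j\epsilon})$ converges, iterating (7) gives $\ell(t)\ge ct$ for all large $t$, with $c>0$. Every deck map other than the identity then moves $t$ by at least $ct$. Its linear part is thus at distance at least $c$ from $\mathrm{id}$, and the lemma follows.

To prove (7), we may assume $\ell:=\ell(t)<\kappa_0t/2$. Lemma 2 gives a deck map $\sigma=\mathrm{id}+w$ with $|w(t)|=\ell$, $|Dw|\le\eta_0$ and $|w|\le\eta_0|z|$. It is defined on the closed ball $B=\bar B(t,t/5)$, and $w$ has no zero.

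*Step 1: $w$ is almost affine.* Put $N=\ell/t+\max_B|Dw|$. By (6), there is $Q\in\mathcal Q$ with $|Dw-Q|\le Ct^{-\epsilon}N$ on $B$.

Suppose $|Q|\ge10\ell/t$. Then $N\le2|Q|$. By (2), the map $z\mapsto z-Q^{-1}w(z)$ is a $\frac12$-contraction on $B$ that moves the centre by at most $t/10$. So it has a fixed point, which is a zero of $w$. This is impossible.

Hence $|Q|<10\ell/t$ and $N\le12\ell/t$. With $w_0=w(t)-Qt$, we obtain
$$w(z)=Qz+w_0+O(t^{-\epsilon}\ell)\quad\text{on }B. \tag{8}$$

*Step 2: $\sigma$ commutes with $\phi$.* Both $\sigma$ and $\phi$ map $B'=B(t,t/10)$ into $B$, and
$$|\sigma\phi(t)-\phi\sigma(t)|\le|w(\phi(t))-w(t)|+|v(\sigma(t))-v(t)|\le13\eta_0\ell<\ell/2 .$$
By inversion applied to $\phi\sigma$, we have $\sigma\phi(t)=\phi\sigma(z)$ for some $z$ with $|z-t|<\ell$. Applying $F$ gives $F(z)=F(t)$, so $z=t$. By uniqueness of lifts, $\sigma\phi=\phi\sigma$ on $B'$.

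*Step 3: $w$ is almost linear.* On $B'$, commutation says that
$$w(\phi(z))=\phi(z+w(z))-\phi(z)=Aw(z)+O(t^{-\epsilon}\ell).$$
Substituting (8) and $\phi(z)=Az+O(t^{1-\epsilon})$ gives
$$(QA-AQ)z+(\mathrm{id}-A)w_0=O(t^{-\epsilon}\ell)\quad\text{on }B'.$$
The left side is affine in $z$ and $B'$ has radius $t/10$, so a bound of the same form holds at $z=0$. By (2), $\mathrm{id}-A$ is invertible. Thus $w_0=O(t^{-\epsilon}\ell)$. Now (8) gives
$$\ell(st)\le|w(st)|\le s\ell+Ct^{-\epsilon}\ell,$$
which is (7). ∎

Call a deck map a *translation* if its linear part is $\mathrm{id}$.

**Lemma 4.** *There are constants $T_1$ and $C$ such that every translation $\tau$ on a cone inside $\Omega(\frac14,T_1)$ satisfies*
$$|\tau(z)-z-\lambda|\le C|\lambda|\,|z|^{-\epsilon}\le|\lambda|/2 \tag{9}$$
*for some $\lambda\in\mathbb H$. It extends to a translation $\tau_\lambda$ on $\Omega_\lambda=\Omega(\frac14,T_1+10|\lambda|)$ that depends only on $\lambda$. These vectors $\lambda$ form a discrete subgroup $\Lambda\subset\operatorname{Im}\mathbb H$.*

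*Proof.* Suppose $\tau=\mathrm{id}+w$ is defined, or has been continued by lifting, along a half-line $z+[0,\infty)$ in $\Omega(\frac14,T_1)$. Let $t=\operatorname{Re}z$, and let $\mu$ be the supremum of $|Dw|$ on the half-line. There $|w(z+s)|\le|w(z)|+\mu s$ and $Dw\to0$. Integrating (6) from infinity gives
$$\mu\le Ct^{-\epsilon}\big(\mu+|w(z)|/t\big).$$
For large $T_1$ this yields $|Dw(z)|\le C|z|^{-1-\epsilon}|w(z)|$, and the same holds at every point of the half-line.

By Gronwall's inequality, $w$ has a limit $\lambda$ along the half-line, and $|w(z)-\lambda|\le C|z|^{-\epsilon}|w(z)|$. For large $T_1$ this gives (9). All these half-lines end in the original cone, where $Dw\to0$, so $\lambda$ is independent of $z$.

For $z\in\Omega_\lambda$, (9) gives $|w(z)|\le0.15\operatorname{Re}z$, which keeps the lift away from $\partial\Omega_*$. So $\tau$ continues inward along the half-lines to all of $\Omega_\lambda$.

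On smaller cones, composites and inverses of translations are translations, and their limits add or change sign. So $\Lambda$ is a group. By (9), only the identity has $\lambda=0$, so $\lambda$ determines $\tau_\lambda$.

For $0<|\lambda|\le1$, the map $\tau_\lambda$ sends the point $T_1+11$ to a different point of the same fibre of $F$, at distance at most $2|\lambda|$. Since $F$ is locally injective, $\Lambda$ is discrete.

Finally, let $s\in\mathbb R$ and $t\to\infty$. Then
$$|s|=|r(F(\tau_\lambda t))-r(F(t+s))|\le(1+o(1))\,|\tau_\lambda t-t-s|\longrightarrow|\lambda-s| .$$
As $s$ is arbitrary, $\operatorname{Re}\lambda=0$. ∎

## 5. Product charts

We now change coordinates so that each $\tau_\lambda$ becomes exactly $z\mapsto z+\lambda$.

**Proposition 5.** *For each ray there are $b\in(0,\frac1{100})$ and a coordinate change $\Theta=\mathrm{id}+O'(|z|^{1-\epsilon})$ such that $G=F\circ\Theta^{-1}$ is defined on $\Omega(b)$ and satisfies there*
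$$G(z)=G(z')\iff z'-z\in\Lambda .$$

*Proof.* Take $\eta\le\frac1{100}$ as in Lemma 3, and put $a=\kappa(\eta)/3$. Suppose $p,q\in\Omega(3a)$ and $F(p)=F(q)$. By Lemmas 2–4, $q=\tau_\lambda p$ for a unique $\lambda=\lambda(p,q)\in\Lambda$, and
$$|\lambda|\le2|q-p|\le\tfrac1{40}\operatorname{Re}p .$$
For two vectors $\lambda,\lambda'$ of this size, $\tau_{\lambda'}\tau_\lambda$ and $\tau_{\lambda+\lambda'}$ agree far out on $p+[0,\infty)$, and hence at $p$. Therefore
$$\lambda(p,q')=\lambda(p,q)+\lambda(q,q'). \tag{10}$$

Choose a smooth function $\psi\ge0$, homogeneous of degree zero, equal to $1$ on $\Omega(2a,0)$ and supported in $\Omega(3a,0)$. For $p\in\Omega(a)$ define
$$\Theta(p)=\frac{\sum_q\psi(q)\,\big(q-\lambda(p,q)\big)}{\sum_q\psi(q)},$$
where $q$ runs over the points of $F^{-1}(F(p))$ in the support of $\psi$. By (10),
$$\Theta(p')=\Theta(p)+\lambda(p,p')\quad\text{if }p,p'\in\Omega(a)\text{ and }F(p)=F(p'). \tag{11}$$

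To estimate $\Theta$, write
$$\Theta(p)-p=\frac{\sum_\lambda\psi(\tau_\lambda p)\,(\tau_\lambda p-p-\lambda)}{\sum_\lambda\psi(\tau_\lambda p)} .$$
Let $t=\operatorname{Re}p$ and $k=\operatorname{rank}\Lambda$. Only the $O(t^k)$ terms with $|\lambda|\le t/40$ contribute, and they are smooth near $p$. By (9), each $\lambda$ with $|\lambda|\le at/10$ has $\psi(\tau_\lambda p)=1$, so the denominator is at least $ct^k$. By (9) and the uniform derivative bounds of §3,
$$\psi\circ\tau_\lambda=O'(1),\qquad \tau_\lambda-\mathrm{id}-\lambda=O'(t^{1-\epsilon}),$$
uniformly in $\lambda$. Hence $\Theta=\mathrm{id}+O'(|z|^{1-\epsilon})$.

Put $b=a/2$. By inversion, $\Theta^{-1}$ is defined on $\Omega(b)$. The implication $\Rightarrow$ is (11). Conversely, let $z,z+\lambda\in\Omega(b)$ with $\lambda\in\Lambda$, and put $p=\Theta^{-1}(z)$. Since $\lambda$ is imaginary, $|\lambda|\le a\operatorname{Re}z$. So $p\in\Omega_\lambda$, and $\tau_\lambda p=z+\lambda+o(|z|)$ lies in $\Omega(a)$. By (11), $\Theta(\tau_\lambda p)=z+\lambda$. Thus $G(z+\lambda)=F(\tau_\lambda p)=G(z)$. ∎

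Let $V$ be the real span of $\Lambda$, and let $H=V^\perp$. Note that $1\in H$. The torus $V/\Lambda$ is compact. So for $\kappa<b$, the image of $\Omega(b)$ in $\mathbb H/\Lambda$ contains
$$(\Omega(\kappa)\cap H)\times V/\Lambda .$$
The map $G$ embeds this product as an open set $U(\kappa)\subset M$. We call the inverse map $z=(x,y)$ a *product chart*. In it, $(g,I,J,K)$ is standard up to $O'(r^{-\epsilon})$, and $|x|\asymp r$ by (3). In particular, closed subcones of $\Omega(\kappa)\cap H$ correspond to closed subsets of $M$.

## 6. Gluing

**Lemma 6.** *There are finitely many product charts $z_i=(x_i,y_i)$, on sets $U_i=U_i(\kappa_i)$, with the following properties outside a compact set.*

*(a) The sets $U_i(\kappa_i/2)$ cover $M$.*

*(b) On $U_i\cap U_j$ we have $z_i=A_{ij}z_j+u_{ij}\pmod{\Lambda_i}$. Here $A_{ij}\in SU(2)$ is constant, $A_{ij}\Lambda_j=\Lambda_i$, and $u_{ij}:U_i\cap U_j\to\mathbb H$ is $O'(r^{1-\epsilon})$.*

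*(c) $A_{ij}A_{jl}=A_{il}$ whenever $U_i\cap U_j\cap U_l\ne\emptyset$.*

*Proof.* For each ray $\gamma$, take $b$ from Proposition 5 and put $\kappa=\frac12\kappa(b/10)$.

(a) The set $U(\kappa/2)$ contains $F(\Omega(\kappa/4))$. Put $\delta=\kappa/8$ and fix a large $T$. For a unit vector $\xi$ near $\dot\gamma(0)$, lift the geodesic $\exp_o(t\xi)$, $t\ge T$, through $F$ to a curve $\nu$ with $(\nu(T),\dot\nu(T))$ near $(T,1)$.

As long as $|\nu(t)-t|<\delta t$, the geodesic equation gives $|\ddot\nu|\le Ct^{-1-\epsilon}$. Hence $|\dot\nu-1|<\delta/2$ and $|\nu(t)-t|<\delta t/2$, if $T$ is large and $\xi$ is close enough to $\dot\gamma(0)$. By continuity, the geodesic lies in $U(\kappa/2)$ for all $t\ge T$.

The initial vectors of rays form a compact set, so finitely many such open sets of vectors $\xi$ cover it. The remaining unit vectors form a compact set containing no ray direction, so their geodesics minimize only for a bounded time. Every point is joined to $o$ by a minimizing geodesic, and (a) follows.

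(b) Bounded overlaps can be discarded. Consider two charts with $\kappa'\le\kappa$ and unbounded overlap. There are arbitrarily distant points $p,q\in\Omega(2\kappa)$ with $F'(p)=F(q)$. Lemma 2 gives a transition $\phi$ whose linear part satisfies $|A-\mathrm{id}|\le b/10$. Therefore
$$f=\Theta\circ\phi\circ\Theta'^{-1}=A+O'(|z|^{1-\epsilon})$$
maps $\Omega(2\kappa')$ into $\Omega(b)$, and $G\circ f=G'$.

For $\lambda'\in\Lambda'$, the function $f(z+\lambda')-f(z)$ takes values in $\Lambda$ on its convex domain. It is therefore constant, equal to its limit $A\lambda'$. For $\lambda\in\Lambda$, the vector $f^{-1}(f(t)+\lambda)-t$ lies in $\Lambda'$ and tends to $A^{-1}\lambda$ as $t\to\infty$. So $A\Lambda'=\Lambda$, and $u=f-A$ is $\Lambda'$-periodic. This gives $z=Az'+u$ on the whole overlap, and also $z'=A^{-1}z-A^{-1}u$.

(c) On an unbounded triple overlap, let $r\to\infty$ in the relations $dz_i=A_{ij}\,dz_j+O(r^{-\epsilon})$. ∎

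Write $u_{ij}=u_{ij}^H+u_{ij}^V$ according to $\mathbb H=H_i\oplus V_i$. We remove these two errors in turn. Each correction has size $O'(r^{1-\epsilon})$, so the structure stays standard up to $O'(r^{-\epsilon})$.

### The base

Take cutoffs homogeneous of degree zero in $x_l$, equal to $1$ on $U_l(\kappa_l/2)$ and supported in $U_l$. Dividing by their sum gives a partition of unity $\chi_l=O'(1)$ outside a compact set. On $U_i$ put
$$\hat x_i=\sum_l\chi_lA_{il}x_l=x_i-\sum_l\chi_lu_{il}^H .$$
By (c), $\hat x_i=A_{ij}\hat x_j$ exactly. So $\rho=|\hat x_i|\asymp r$ is independent of $i$. Let $E=\{\rho\ge R\}$, with $R$ large. Its complement in $M$ is bounded and open.

Let $X_i$ be the spherical cap of unit vectors in $H_i\cap\Omega(\frac34\kappa_i,0)$. Apply inversion on the convex set $(\Omega(\kappa_i)\cap H_i)\times V_i$. It shows that $(\hat x_i,y_i)$ maps a relatively open set $E_i\subset E$ diffeomorphically onto
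$$\{\rho\,\xi:\ \rho\ge R,\ \xi\in X_i\}\times V_i/\Lambda_i .$$
By (a), the sets $E_i$ cover $E$.

Call a level set of $\hat x_i/\rho$ in $E_i$ a *leaf*. It is a copy of $[R,\infty)\times V_i/\Lambda_i$, and it is closed in $M$. If leaves of two charts meet, their intersection is open and closed in each, so they coincide.

The space $X$ of leaves is thus a manifold with charts $X_i$ and coordinate changes $A_{ij}$. It is compact and Hausdorff, because the leaves cut the compact hypersurface $P=\{\rho=R\}$ into tori with product neighbourhoods. It is connected because $M$ has one end. So $k=\operatorname{rank}\Lambda_i$ is independent of $i$, and $X$ is locally isometric to the unit sphere $S^{3-k}$.

### The fibres

By (b) and (c), the function
$$n_{ijl}=u_{ij}^V+A_{ij}u_{jl}^V-u_{il}^V$$
takes values in $\Lambda_i$. It is therefore constant on leaves. Let $\chi'_l$ be a partition of unity on $X$ subordinate to the $X_l$, and put
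$$\hat y_i=y_i-\sum_l\chi'_lu_{il}^V .$$
After increasing $R$, inversion shows that $y_i\mapsto\hat y_i$ is a diffeomorphism of each torus. The coordinate changes are now
$$\hat x_i=A_{ij}\hat x_j,\qquad \hat y_i=A_{ij}\hat y_j+c_{ij},\qquad c_{ij}=\sum_l\chi'_ln_{ijl}. \tag{12}$$
Each $c_{ij}$ is a function on $X_i\cap X_j$, independent of $\rho$.

We have shown that **$E=[R,\infty)\times P$, where $P\to X$ is the $T^k$-bundle defined by (12), and in the charts $(\hat x_i,\hat y_i)$ the structure $(g,I,J,K)$ is standard up to $O'(\rho^{-\epsilon})$.**

## 7. Identifying the model

Drop the hats. Since $X$ is compact, it suffices to check estimates over compact subsets of the $X_i$. There, any 1-form pulled back from $X$ is $O'(\rho^{-1})$. Since $\epsilon<1$, we may add a function on $X_i$ to $y_i$ without losing the estimate. We may also compose a chart with an element of $SU(2)$.

### $k=0$: ALE

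The developing map identifies the universal cover of $X$ with $S^3$, and the deck group with a finite subgroup of $SU(2)$. So $E$, with the flat structure of its charts, is an ALE model.

### $k=3$: ALH

Here $X$ is a point, and a single chart identifies $E$ with $[R,\infty)\times V/\Lambda$.

### $k=2$: ALG

Now $X$ is a circle, of length $2\pi\beta$ say. The fibres of $P\to X$ are connected, so there is a section. Subtracting it from each $y_i$ makes all $c_{ij}$ vanish modulo $\Lambda_i$. The standard structures of the charts then agree and define a flat hyperkähler metric $h$.

In one chart, identify the subfield $H\subset\mathbb H$ with $\mathbb C$. Write $z=u+v\mathbf n$ with $u,v\in\mathbb C$, where $\mathbf n\in V$ is a unit vector. Continuing the chart once around $X$ increases $\arg u$ by $2\pi\beta$. The monodromy lies in $SU(2)$, so it is right multiplication by $e^{2\pi i\beta}$:
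$$(u,v)\mapsto(e^{2\pi i\beta}u,\ e^{-2\pi i\beta}v).$$
It preserves $\Lambda$, so $2\cos2\pi\beta\in\mathbb Z$. The lattice is square if the rotation has order 4, and hexagonal if it has order 3 or 6. This gives the list in §1 once we know that $\beta\le1$.

Take minimizing geodesics $\nu_n$ whose endpoints tend to infinity over two fixed antipodal points of $X$. Since $M$ contains no line, $r_n=\min_{\nu_n}r\to\infty$. Parametrize $\nu_n$ by arclength $s$, with this minimum at $s=0$. The triangle inequality gives $|s|\le2r$ along $\nu_n$.

Continue $u$ along $\nu_n$. The geodesic equation gives $|\ddot u|\le C(r_n+|s|)^{-1-\epsilon}$, and so
$$|u(s)-u(0)-s\dot u(0)|\le Cr_n^{-\epsilon}|s|\le C'r_n^{-\epsilon}|u(s)| .$$
Thus $\arg u$ stays within $o(1)$ of the argument of an affine path avoiding $0$. It therefore changes by at most $\pi+o(1)$ between the endpoints. But this change is an odd multiple of $\pi\beta$. Hence $\beta\le1$.

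### $k=1$: ALF

Rotate each chart by an element of $SU(2)$ so that $V_i=\mathbb R$ and $H_i=\operatorname{Im}\mathbb H=\mathbb R^3$. By (2), $A_{ij}=\pm\mathrm{id}$. The maps $x_i/\rho$ then define a covering $X\to\mathbb{RP}^2$, so $X$ is $S^2$ or $\mathbb{RP}^2$.

Let $\tilde P$ be the pullback of $P$ to $S^2$. There we can choose the signs of the charts so that all $A_{ij}=\mathrm{id}$. Thus $\tilde P$ is a principal circle bundle. If $X=\mathbb{RP}^2$, then $P=\tilde P/\iota$, where the involution $\iota$ covers the antipodal map and reverses the circle action.

Choose a connection form $\zeta$ on $\tilde P$ whose curvature is a constant multiple of the area form. If $\iota$ is present, replace $\zeta$ by $\frac12(\zeta-\iota^*\zeta)$. This has the same curvature and is reversed by $\iota$. There is a unique $m\in\mathbb R$ such that $W=1+2m/\rho$ satisfies $d\zeta=-*dW$ on $\mathbb R^3\setminus\{0\}$.

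For large $R$, the Gibbons–Hawking formulas [GH]
$$h=W|dx|^2+W^{-1}\zeta^2,\qquad \omega_a=\zeta\wedge dx^a+W\,dx^b\wedge dx^c,$$
with $(a,b,c)$ cyclic, define an $\iota$-invariant hyperkähler structure. In each chart, $\zeta-dy$ is pulled back from $S^2$, so this structure is standard up to $O'(\rho^{-1})$. It therefore differs from $(g,I,J,K)$ by $O'(\rho^{-\epsilon})$.

It remains to match $h$ with the list in §1. A circle bundle with connection over $S^2$ is determined by its curvature. Two bundle maps that cover the antipodal map and reverse $\zeta$ differ by a constant rotation of the fibres, so they are conjugate by half of that rotation. Let $e$ be the Euler number of $\tilde P$.

- If $e=0$, then $m=0$ and $h$ is the product metric. If $\iota$ is present, we may take $\iota(x,y)=(-x,-y)$.
- If $e\ne0$, then $\tilde P=S^3/\mathbb Z_{|e|}$ with the Hopf connection, and $h$ is the Taub–NUT metric of mass $m$ divided by $\mathbb Z_{|e|}$. Write the Hopf circles as $s\mapsto q\exp(\mathbf is)$. If $\iota$ is present, we may take it to be induced by $q\mapsto q\mathbf j$. Then $\iota^2=\mathrm{id}$ forces $e$ to be even, and $\mathbf j$ and $\mathbb Z_{|e|}$ generate the binary dihedral group of order $2|e|$.

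These are the ALF models. In all four cases $(E,h)$ is a standard model, and the inclusion $\Phi:E\to M$ satisfies the stated estimates. The theorem is proved. ∎
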